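\documentclass[paper=A4, DIV=12, numbers=noenddot]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{break}{}{}{\itshape}{}{\bfseries}{}{\newline}{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{break}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{corintro}{Corollary to Theorem 2}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\interior}{int}

\title{Veech groups of the first kind and \\ Schottky groups in finite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

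\begin{document}
\maketitle

\begin{abstract}
We construct a translation surface of finite area and infinite genus whose Veech group is of the first kind. Every saddle connection direction on it is parabolic, but the group is not a lattice. We also prove that every Schottky group with separated fixed points and sufficiently long generators is the Veech group of a finite-area translation surface. Such Veech groups therefore fill open subsets of Teichm\"uller spaces. The main tool is a replacement for the Thurston--Veech construction that works with any finite number of directions.
\end{abstract}

A \emph{translation surface} is a connected surface $X$ with an atlas whose transition maps are translations. Its singularities, which are allowed to be removable, are the points added in the metric completion $\overline{X}$. The derivatives of the orientation-preserving affine homeomorphisms of $X$ form the \emph{Veech group} $\Gamma(X)$. If $\overline X$ is a closed surface with finitely many singularities, then $X$ is called \emph{finite}. In this case $\Gamma(X)$ is a Fuchsian group, and when it is a lattice it controls the straight-line flow in every direction~\cite{Veech}. It is largely unknown which groups occur for finite surfaces, see \cite[Section~3.2]{DHV}.

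If the area may be infinite, then every countable subgroup of $\SL(2,\RR)$ is a Veech group~\cite{PSV}. Infinite surfaces of \emph{finite area} lie between these two settings. Their Veech groups still have dynamical consequences~\cite{Trevino}, but examples are scarce. Virtually cyclic groups appear in work of Bowman~\cite{Bowman} and of Lenzhen and Souto~\cite{LS}. Chamanara~\cite{Chamanara} found surfaces whose projective Veech group is free on two parabolic elements. Hooper~\cite{Hooper} extended the Thurston--Veech construction~\cite{Thurston,Veech} to infinite graphs, which sometimes gives finite area. Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen~\cite{ARSVW} used double covers of the Chamanara surface to obtain free groups of every finite rank.

The non-elementary groups exhibited in these works all come from two transverse cylinder decompositions. Up to conjugation and finite index, they lie in a group
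\[
\left\langle \begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}\right\rangle, \qquad \lambda>2 .
\]
So their limit sets are Cantor sets, and they depend on only one real parameter. Hooper and Trevi\~no \cite[Section~2]{HT} raised the problem of finding the possible groups, and a stated motivation of~\cite{ARSVW} is to come close to a lattice. We answer two basic questions in this direction: whether the limit set can be the whole circle, and whether a Fuchsian group with generic parameters can occur.

\begin{thm}[A Veech group of the first kind]\label{thm:first}
There is a translation surface $X$ of finite area with the following properties.
\begin{enumerate}
\item All singularities are conical, and $\overline X$ is a Loch Ness monster, i.e., it has infinite genus and one end.
\item Every saddle connection has rational direction. In every rational direction, $X$ decomposes into cylinders and $\Gamma(X)$ contains a parabolic element fixing that direction.
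\item $\Gamma(X)$ is a Fuchsian group of the first kind. It is not a lattice, and hence it is infinitely generated.
\end{enumerate}
\end{thm}

Infinitely generated Veech groups of the first kind were known for finite surfaces \cite{McMullen,HS} and in infinite area~\cite{HW}. We know of no earlier example of the first kind on an infinite surface of finite area. Property~2 says that $X$ is \emph{completely parabolic}. For finite surfaces, complete parabolicity forces the lattice property~\cite{GF}.

Our second result realizes prescribed groups of matrices, and not only their isomorphism types.

\begin{thm}[Realizing Schottky groups]\label{thm:schottky}
For every $\alpha>0$ there is $\lambda_0$ with the following property. Let $r\geq 2$, and let $A_1,\dots,A_r\in\SL(2,\RR)$ each have an eigenvalue at least $\lambda_0$. Assume that their $2r$ eigendirections make pairwise angles at least $\alpha$. Then $\langle A_1,\dots,A_r\rangle$ is the Veech group of a translation surface of finite area and infinite genus.
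\end{thm}

\begin{corintro}[No algebraic restrictions]
Let $S$ be the interior of a compact orientable surface with non-empty boundary and negative Euler characteristic. A non-empty open set of convex cocompact hyperbolic structures on $S$ is uniformized by Veech groups of finite-area translation surfaces. Moreover, every finitely generated subfield of $\RR$ is the trace field of a purely hyperbolic Veech group of such a surface.
\end{corintro}

Theorem~\ref{thm:schottky} is deduced from the construction behind the next statement. For two directions, this is the setting of the Thurston--Veech construction. With three or more directions, one can no longer prescribe the cylinders independently.

\begin{thm}[Multitwists in many directions]\label{thm:twists}
For every $\alpha>0$ there is $\tau$ with the following property. Take two or more directions with pairwise angles at least $\alpha$, and in each of them a shear of arbitrary real strength at least $\tau$ in absolute value. Then there is a translation surface of finite area and infinite genus on which all these shears are derivatives of affine multitwists.
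\end{thm}

These results do not give a full classification. We do not know whether every Fuchsian group of the second kind occurs, and we do not compute the group in Theorem~\ref{thm:first} exactly. The surfaces in Theorem~\ref{thm:schottky} have a discrete set of removable singularities, which serves to cut the Veech group down to the prescribed one.

Several ingredients have precedents. The building blocks for Theorem~\ref{thm:first} are cyclic covers of the quaternion origami of~\cite{HerrlichSchmithuesen}, and their periodicity is of the kind studied by Bou-Rabee and Hooper~\cite{BH}. Correcting the moduli greedily at finer and finer scales is in the spirit of Shearer's construction of graphs with prescribed norm~\cite{Shearer}. Shrinking a Veech group by marking points is a standard device, used for instance in~\cite{HS}.

\paragraph{Outline}
We fix notation in Section~\ref{sec:twists} and prove Theorem~\ref{thm:first} in Section~\ref{sec:first}. The inductive construction is carried out in Section~\ref{sec:closing}. We pass to its limit in Section~\ref{sec:limit}, which proves Theorem~\ref{thm:twists}. Theorem~\ref{thm:schottky} and its corollary are proved in Section~\ref{sec:schottky}.

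\section{Cylinders and multitwists}\label{sec:twists}

For a non-zero vector $d\in\RR^2$ and $t\in\RR$, define the shear $P(d,t)\in\SL(2,\RR)$ by
\[
P(d,t)\,v=v+t\det(d,v)\,d .
\]
If $d$ is a unit vector, we call $t$ its \emph{strength}. A \emph{$d$--leaf} is a maximal straight line in direction $d$. A \emph{$d$--cylinder} of height $h$ and circumference $w$ is an open subset that is translation equivalent to
\[
\{v\in\RR^2 : 0<\det(d,v)<h\}\,/\,\ZZ wd .
\]
It need not be maximal. For a unit vector $d$, the numbers $h$ and $w$ are Euclidean lengths. We call the cylinder \emph{$t$--good} if $th/w\in\ZZ$.

\begin{lem}[Affine multitwists]\label{lem:twist}
Assume that $X$ is the union of the closures of a locally finite family of disjoint $t$--good $d$--cylinders. Then $X$ has an affine homeomorphism with derivative $P(d,t)$. It moves a point at height $y$ in one of the cylinders by $tyd$ along its leaf, and it fixes all other points.
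\end{lem}

\begin{proof}
As $th\in\ZZ w$, the map extends by the identity to both boundaries of each cylinder. By local finiteness, a point of $X$ outside the cylinders has a neighbourhood made of a segment in direction $d$ and two half-discs, each lying in one cylinder. On both half-discs, the map is the shear $P(d,t)$ along that segment.
\end{proof}

\section{A completely parabolic Loch Ness monster}\label{sec:first}

We glue a chain of square-tiled surfaces, using smaller and smaller squares. The blocks will be long, but their closed leaves in any fixed direction will be short. As a result, a leaf can feel only one junction, apart from finitely many junctions at the start.

Let $Q=\{\pm1,\pm i,\pm j,\pm k\}$ be the quaternion group. For $N\geq2$, let $M_N$ be the surface made of unit squares labelled by $(q,m)\in Q\times\ZZ/N\ZZ$, in which
\[
\text{the right neighbour of }(q,m)\text{ is }(qi,m),\qquad \text{the upper neighbour is }(qj,\,m+\re q).
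\]

\begin{lem}[The blocks]\label{lem:blocks}
The surface $M_N$ is connected, and each of its vertices has cone angle $4\pi$. For every primitive $d\in\ZZ^2$, every $d$--leaf that avoids the vertices closes up after the displacement $4d$.
\end{lem}

\begin{proof}
Any word in the moves right, left, up and down acts on the labels by
\[
(q,m)\longmapsto(qu,\,m+\re(qc)),
\]
where $u\in Q$ and the quaternion $c$ depend only on the word. Indeed, this holds for the four moves and is preserved by composition. If $u\neq1$ has order $l$, then $1+u+\dots+u^{l-1}=0$, so the word acts with order $l$.

The commutator of the moves right and up has $u=-1$, which gives the cone angle. A $d$--leaf repeats the same word during each displacement by $d=(d_1,d_2)$. For this word, $u=\pm i^{d_1}j^{d_2}$ has order $4$, since $d_1$ and $d_2$ are not both even.

Finally, $i$ and $j$ generate $Q$, and two moves right followed by two moves up take $(1,m)$ to $(1,m-1)$. Hence $M_N$ is connected.
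\end{proof}

For $n\geq1$, let $B_n$ be the surface $M_{2^n}$ scaled by the factor $2^{-n}$. In $B_n$, let $\sigma_n^+$ be the left quarter of the lower edge of the square $(1,2^{n-1})$. For $n\geq 2$, let $\sigma_n^-$ be the left half of the lower edge of the square $(1,0)$. Both $\sigma_n^+$ and $\sigma_{n+1}^-$ have length $2^{-n-2}$. For every $n$, we cut along these two segments and glue them crosswise. Removing the vertices and the endpoints of the slits gives a connected translation surface $X$ with
\[
\area(X)=\sum_{n\geq1}8\cdot2^n\cdot4^{-n}=8 .
\]

The labels $m$ of adjacent squares differ by at most $1$, and each vertex of $M_N$ is surrounded by eight squares. Hence the distance in $B_n$ from $\sigma_n^-$ to $\sigma_n^+$ is bounded below independently of $n$. It follows that a bounded set meets only finitely many blocks, so the completion adds only conical singularities. Every block has positive genus, and the complement of the first $n$ blocks is connected. Thus $\overline X$ is a Loch Ness monster. Saddle connections have holonomy in $\ZZ[\frac12]^2$, so their directions are rational.

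\begin{prop}[Every rational direction is parabolic]\label{prop:parabolic}
For every primitive $d\in\ZZ^2$, there is an integer $t\geq1$ such that $X$ decomposes into $t$--good $d$--cylinders and $P(d,t)\in\Gamma(X)$.
\end{prop}

\begin{proof}
Let $U_n^\pm$ be the union of the closed $d$--leaves of $B_n$ that cross $\sigma_n^\pm$. By Lemma~\ref{lem:blocks}, the label $m$ varies by at most $4|d_2|$ along such a leaf. So there is $n_0$ such that $U_n^-$ and $U_n^+$ have disjoint closures for all $n\geq n_0$. Up to a locally finite set of leaves, $X$ is then partitioned into the following sets, each of which is a union of leaves of $X$:
\begin{align*}
Z_0&=(B_1\cup\dots\cup B_{n_0})\setminus U_{n_0}^+, & \delta&=2^{-n_0-2},\\
Z_n&=U_n^+\cup U_{n+1}^-\quad(n\geq n_0), & \delta&=2^{-n-2},\\
Z_n'&=B_n\setminus(U_n^-\cup U_n^+)\quad(n>n_0), & \delta&=2^{-n-2}.
\end{align*}
On each set, the flat coordinates define a map to the torus $\RR^2/\delta\ZZ^2$, with $\delta$ as listed. It sends all singularities adjacent to the set to $0$. The complement of the $d$--leaf through $0$ in this torus is a $d$--cylinder of height and circumference $\delta$. Its preimage decomposes the set into cylinders of height $\delta$ and circumference $l\delta$, for various integers $l$.

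These integers are bounded. In $Z_n'$ we have $l=16$. The set $Z_n$ meets at most $C(d)$ squares, with $C(d)$ independent of $n$, so there $l\leq\area(Z_n)/\delta^2\leq16\,C(d)$. The set $Z_0$ contains finitely many cylinders. Take a common multiple $t$ of all the $l$ and apply Lemma~\ref{lem:twist}.
\end{proof}

\begin{prop}[The Veech group is discrete and not a lattice]\label{prop:nonlattice}
The group $\Gamma(X)$ is a discrete subgroup of $\SL(2,\RR)$ of infinite covolume.
\end{prop}

\begin{proof}
For small $a>0$, the holonomy vectors of the maximal cylinders of area at least $a$ form a $\Gamma(X)$--invariant set that spans $\RR^2$. Each such cylinder meets one of finitely many blocks. A closed leaf of bounded length starting there stays in finitely many blocks, so its holonomy lies in a fixed lattice. Hence the set is discrete, and so is $\Gamma(X)$.

Suppose that $\Gamma(X)$ is a lattice. Fix a maximal cylinder with area $a$ and holonomy $v$. As $v$ is fixed by a parabolic element, the number of vectors of length at most $R$ in $\Gamma(X)v$ is asymptotic to a positive multiple of $R^2$, see~\cite{Veech}. For each direction in this orbit, choose one image $C$ of the cylinder. Let $h_C$ be its Euclidean height. Let $u_C$ be the distance to $\partial C$ on $C$, extended by $0$ to $X$.

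The gradients of the $u_C$ are pairwise orthogonal in $L^2$. Indeed, let $C\neq C'$. Then $\nabla u_{C'}$ is constant along each closed leaf of $C'$. Whenever this leaf enters $C$, it crosses $C$ completely. It spends equal times in the two halves of $C$, on which $\nabla u_C$ takes opposite values.

Summing over the chosen cylinders of circumference at most $R$, put
\[
S=\sum h_C^2\asymp\log R,\qquad V=\frac1S\sum h_Cu_C .
\]
Then $0\leq V\leq1$, and
\[
\int_XV=\frac a4,\qquad\int_X|\nabla V|^2=\frac aS=O\Big(\frac1{\log R}\Big).
\]
By the Poincar\'e inequality and the finiteness of the area, $V$ converges locally in $L^2$ to the constant $\kappa=a/32$ as $R\to\infty$. On the other hand, $u_C$ is bounded by the distance to the singularities, and $\sum h_C=O(R)$. So $V=O(1/\log R)$ within distance $1/R$ of every singularity.

Fix $L$ singularities and disjoint discs around them. In each disc, the mean of $V$ over concentric circles passes from $o(1)$ at radius $1/R$ to $\kappa+o(1)$ at a radius of order $1$. By the Cauchy--Schwarz inequality,
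\[
\int_X|\nabla V|^2\geq L\cdot\frac{2\pi\kappa^2+o(1)}{\log R}.
\]
Since $L$ is arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Proposition~\ref{prop:parabolic}, the parabolic fixed points of $\Gamma(X)$ are dense in the circle, so the group is of the first kind. A finitely generated Fuchsian group of the first kind is a lattice. The remaining claims were proved above.
\end{proof}

\section{Closing strips}\label{sec:closing}

We now build a surface that decomposes into good cylinders in several prescribed directions. We treat the directions in cyclic order. At each step, we close up all open leaves in one direction by attaching small parallelograms to the boundary. The main danger is a long thin strip of leaves in another direction, because such a strip can never become part of a good cylinder.

Let $0<\alpha<1$ and $k\geq2$. Let $d_0,\dots,d_{k-1}$ be unit vectors with $|\det(d_i,d_j)|\geq\alpha$ for $i\neq j$. Indices of directions are taken modulo $k$. We put
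\[
K=\frac{10}{\alpha^2},\quad M=3k+1,\quad s=\frac{\alpha}{10M},\quad c=\frac{\alpha^2s}{2},\quad C=\frac{4K}{\alpha},\quad \varepsilon=\min\Big\{\frac c{100},\frac1{8K}\Big\},
\]
and further
\[
h_n=\varepsilon^n,\qquad \Lambda=3C\varepsilon^{-k},\qquad \tau=2\Lambda^2 .
\]
As $k\leq\pi/\alpha$, the number $\tau$ is bounded in terms of $\alpha$. Fix real numbers $t_0,\dots,t_{k-1}$ with $|t_j|\geq\tau$.

We construct compact surfaces with boundary $Y_0\subset Y_1\subset\cdots$, each glued from finitely many polygons by translations. The interior of $Y_n$ has no singularity, and its boundary is parallel to $d_n$. The boundary carries a finite set of \emph{corners}. This set contains all points where the interior angle is not $\pi$, and it meets every boundary component. The open segments between consecutive corners are the \emph{walls}. The interior of $Y_n$ also carries finitely many \emph{marked points}, which are needed only in Section~\ref{sec:schottky}.

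For $j\not\equiv n$, a \emph{$d_j$--strip} of $Y_n$ is a component of the set of points whose $d_j$--leaf reaches a wall in both directions. It is a parallelogram. Its \emph{length} is that of its leaves, and its \emph{height} is its width across the leaves. We maintain the following properties for every $j$.
\begin{enumerate}
\item[(P1)] $Y_n$ is the union of the closures of finitely many $d_j$--strips and of finitely many disjoint $t_j$--good $d_j$--cylinders, which we call \emph{finished}. Finished cylinders stay finished at later steps. For $j\equiv n$ there are no strips.
\item[(P2)] Every $d_j$--strip has height at least $ch_n$. Every marked point lies in a finished cylinder or in a strip. In the second case, its leaf has distance at least $ch_n$ from the sides of the strip and from the leaves of the other marked points in the strip.
\item[(P3)] Every $d_j$--strip has length at most $C(h_m+\dots+h_n)$. Here $m$ is the largest index with $0\leq m\leq n$ and $m\equiv j$, or $m=0$ if there is none.
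\item[(P4)] Every wall has length at most $4Kh_n$, and the walls have total length at most $2(4K)^n$.
\end{enumerate}

Let $Y_0$ be the closure of a $t_0$--good $d_0$--cylinder with circumference $1$ and height between $1$ and $2$. Choose one corner on each boundary circle and, if desired, one marked point $p$ inside. For each $j\not\equiv0$, the $d_j$--leaves through these points meet a boundary circle in up to three points. Choosing the second corner and $p$ in turn, each in a suitable open set, we can keep these points more than $1/(8k)$ apart for all $j$. Then (P1)--(P4) hold.

\begin{prop}[The inductive step]\label{prop:step}
If $Y_{n-1}$ satisfies (P1)--(P4), then it extends to a surface $Y_n$ that satisfies (P1)--(P4). The walls of $Y_{n-1}$ lie in the interior of $Y_n$, its corners remain corners, and
\[
\area(Y_n\setminus Y_{n-1})\leq12K\,\varepsilon^n(4K)^{n-1}.
\]
Moreover, choose any set of marked points lying in $d_n$--strips of $Y_{n-1}$, and a sign $\eta$ for each of them. We can arrange that the $\eta$--th power of the twist from Lemma~\ref{lem:twist} sends each chosen point into $Y_n\setminus Y_{n-1}$, and we can add these images to the marked points.
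\end{prop}

\begin{proof}
Write $Y=Y_{n-1}$, $d=d_n$, $e=d_{n-1}$, $t=t_n$ and $h=h_n$. The bound in (P2) for $Y$ is at least $100h$.

\medskip
$\bullet$ \textbf{Cutting.}
We cut every $d$--strip along leaves into substrips with heights in $[h,3h]$. Each chosen marked point gets its own substrip of height $2h$, in which it lies at a height $y\in[h/2,3h/2]$. We specify $y$ below. The two ends of a substrip are its \emph{gates}. The gates subdivide the walls of $Y$, and their lengths lie in $[h,3h/\alpha]$. An endpoint of a gate that is not a corner of $Y$ is called a \emph{tip}.

\medskip
$\bullet$ \textbf{Attaching handles.}
Consider a substrip of height $h'$ and length $\ell$. By (P3), we have $\ell\leq2C\varepsilon^{-k}h$, and hence $\ell+3Kh\leq\Lambda h$. Put
\[
x=\frac{|t|h'}{\ell+3Kh}\geq2,\qquad w=\frac{|t|h'}{\lfloor x\rfloor}.
\]
Then
\[
0\leq w-(\ell+3Kh)\leq\frac{2(\ell+3Kh)}{x}\leq\frac{2\Lambda^2h}{\tau}=h .
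\]
To the two gates we glue the ends of a new parallelogram, the \emph{handle}. Its ends are parallel to $e$, and its sides are parallel to $d$ and have length $w-\ell\in[3Kh,4Kh]$. The substrip and the handle form a $t$--good $d$--cylinder of circumference $w$, which we declare finished.

For a chosen marked point, $w$ does not depend on $y$, and the twist moves the point by $\eta ty$ along its leaf. As $w\leq|t|h$, the image sweeps out the whole leaf when $y$ runs through $[h/2,3h/2]$. So for an open set of values of $y$, the image lies within $Kh/4$ of the midpoint of the segment in which the leaf crosses the handle. We take such a $y$ and mark the image.

\medskip
$\bullet$ \textbf{Zipping.}
At a tip $q$, the sides of two handles start out together in the same direction. We glue them along an initial segment of length
\[
z(q)\in\{sh,2sh,\dots,Msh\},
\]
to be specified below. Note that $z(q)\leq\alpha h/10$. This makes $q$ a regular interior point. The other end of the zipped segment is a corner of angle $2\pi$. The result is $Y_n$, and its corners are these new points together with the corners of $Y$.

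The walls of $Y_n$ are the unzipped parts of the sides of the handles. If the walls of $Y$ have total length $L$, then there are at most $L/(2h)$ handles. This gives (P4) and the area bound. For $j\equiv n$, properties (P1)--(P3) are clear.

\medskip
$\bullet$ \textbf{Leaves in the other directions.}
Let $j\not\equiv n$. Consider a point of a handle whose distance along $d$ from both gates is at least $Kh$. While its $d_j$--leaf crosses the handle, this distance changes by at most $3h/\alpha^2<Kh/2$. So the leaf joins two walls within the handle. All such leaves lie in one strip, the \emph{central strip} of the handle. Its height is at least $\alpha Kh$ and its length is at most $3h/\alpha$. A new marked point lies in it, at distance at least $\alpha Kh/4\geq h$ from its sides, and no other marked point does.

Now let $W$ be a wall of $Y$, and choose the sign of $d$ so that it points out of $Y$ along $W$. The initial parts of the handles attached to $W$ form the parallelogram $W+[0,Kh]\,d$, slit along the segments $q+[z(q),Kh]\,d$ for the tips $q\in W$.

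First let $j\equiv n-1$. Then $Y$ is a union of finished cylinders, and the new leaves are parallel to $W$. Every corner in the above parallelogram lies on a line $W+ud$ with $u\in sh\ZZ$. Hence every strip that is not central has height at least $\alpha sh\geq ch$. Every strip has length at most that of a wall of $Y$, which is at most $4Kh_{n-1}$. So (P1)--(P3) hold for this $j$, for any choice of the $z(q)$.

Now let $j\not\equiv n,n-1$. Then $d_j$ is parallel to $d+\beta e$, where $\alpha\leq|\beta|\leq1/\alpha$. A leaf that leaves $Y$ at $x\in W$ continues as $x+u(d+\beta e)$ with $u>0$. As long as $u\leq\alpha h/10$, it moves sideways by at most $h/10$, so it passes through at most one zipped segment. It therefore reaches the boundary of $Y_n$ before $u=Kh$. It ends at a corner exactly if
\[
x=q-\beta z(q)\,e\qquad\text{for a tip }q\in W .
\]
We call this point the \emph{$j$--shadow} of $q$. It lies within $h/10$ of $q$.

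Conversely, a leaf that crosses a zipped segment meets the adjacent wall of $Y$. So the leaves that miss $Y$ cross a single handle, and those that join two walls form the central strips. Altogether, the $d_j$--strips of $Y_n$ are the central strips and the strips of $Y$, cut along the leaves through the shadows and prolonged by at most $Ch$. This proves (P1) and (P3).

\medskip
$\bullet$ \textbf{Choosing the zips.}
It remains to obtain (P2) for $j\not\equiv n,n-1$. We choose the numbers $z(q)$ one at a time. Let $q$ be the next tip, and let $I$ be the interval of radius $h/5$ around $q$ on its wall. Call $x\in I$ \emph{taken for $j$} if the $d_j$--leaf of $Y$ starting at $x$ ends at a corner, contains a marked point, or ends at the $j$--shadow of an earlier tip.

By (P2) for $Y$, at most one point of $I$ is taken for one of the first two reasons. It divides $I$ into at most two intervals. The leaves carry each of them by a translation into another wall. There it contains at most one $j$--shadow, since shadows on a wall are at least $4h/5$ apart. So at most three points are taken for each $j$, and at most $3k$ in total.

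The $M=3k+1$ possible $j$--shadows of $q$ are at least $\alpha sh$ apart. Hence each taken point is at distance less than $\alpha sh/2$ from at most one of them. We can thus choose $z(q)$ so that, for every $j$, the $j$--shadow of $q$ has distance at least $\alpha sh/2$ from all points taken for $j$. Across the leaves, this distance is at least $\alpha^2sh/2=ch$. This proves (P2).
\end{proof}

\section{The limit surface}\label{sec:limit}

Let $X=\bigcup_n\interior Y_n$. This is a connected translation surface. It contains all walls and no corner.

\begin{prop}[Properties of the limit]\label{prop:limit}
The surface $X$ has finite area, infinite genus and no removable singularity. For every $j$, it has an affine multitwist $f_j$ with derivative $P(d_j,t_j)$, which acts on the finished $d_j$--cylinders as in Lemma~\ref{lem:twist}.
\end{prop}

\begin{proof}
The area is finite by Proposition~\ref{prop:step}, because $4K\varepsilon\leq1/2$. Every point of $X$ lies in the interior of some $Y_n$ with $n\equiv j$. By (P1), Lemma~\ref{lem:twist} applies and gives $f_j$.

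A cylinder finished at step $n\geq k$ is disjoint from $Y_{n-k}$. Every cylinder finished at step $n-1$ is crossed, inside its handle, by one finished at step $n$. Their core curves have non-zero algebraic intersection number, since all crossings have the same sign. Such pairs exist outside every compact set, so the genus is infinite.

Suppose that $D\subset X$ is a flat punctured disc around a removable singularity, and that its boundary circle lies in $\interior Y_n$. Then $D$ meets a wall of $Y_n$. Otherwise $D\subset\interior Y_n$, so the puncture is a corner of $Y_n$, and the walls ending there meet $D$ after all. This wall does not cross the boundary circle, so it lies in $D$. Both of its ends leave $X$, so both tend to the puncture. This is impossible for a straight segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Carry out the construction without marked points, with $\alpha$ replaced by a suitable smaller constant, and apply Proposition~\ref{prop:limit}.
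\end{proof}

\section{Realizing Schottky groups}\label{sec:schottky}

We write each generator as a product of two shears. We then use the marked points to push one orbit of the desired group off to infinity, and we remove this orbit.

\begin{lem}[Hyperbolic elements as products of shears]\label{lem:factor}
Let $\alpha,\rho,\tau>0$. Let $A\in\SL(2,\RR)$ have eigendirections at angle at least $\alpha$, and an eigenvalue $\lambda$ that is sufficiently large in terms of $\alpha,\rho,\tau$. Then $A=P(d,t)P(d',t')$ with $|t|,|t'|\geq\tau$, for unit vectors $d$ and $d'$ within angle $\rho$ of the two eigendirections.
\end{lem}

\begin{proof}
Write $A=g\,\mathrm{diag}(\lambda,\lambda^{-1})\,g^{-1}$, where $g\in\SL(2,\RR)$ is bounded in terms of $\alpha$. For $\sigma=\lambda^{1/2}-\lambda^{-1/2}$, the matrix
\[
\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}=\begin{pmatrix}1+\sigma^2&\sigma\\ \sigma&1\end{pmatrix}
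\]
is symmetric with eigenvalues $\lambda^{\pm1}$. It equals $R\,\mathrm{diag}(\lambda,\lambda^{-1})R^{-1}$ for a rotation $R$ that tends to the identity as $\lambda\to\infty$. Conjugate both factors by $gR^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schottky}]
Let $\Gamma=\langle A_1,\dots,A_r\rangle$. By Lemma~\ref{lem:factor}, for large $\lambda_0$ we can write
\[
A_a=P_{2a-1}P_{2a},\qquad P_j=P(d_j,t_j),
\]
where $d_1,\dots,d_{2r}$ make pairwise angles at least $\alpha/2$. We add a direction $d_0$ in the middle of the largest gap between them, with a large strength $t_0$. If $\lambda_0$ is large enough in terms of $\alpha$, then Section~\ref{sec:closing} applies with $k=2r+1$ and with $\alpha$ replaced by $\alpha/8$.

\medskip
$\bullet$ \textbf{The field of definition.}
Let $\FF\subset\RR$ be a countable field containing the coordinates of all $d_j$, all $t_j$, and the constants of Section~\ref{sec:closing}. The second corner of $Y_0$ and the cuts are chosen from open sets. So we can carry out the whole construction with polygons and gluing translations defined over $\FF$. The charts then define a map
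\[
\dev\colon X\to\RR^2/\FF^2 .
\]
On a finished $d_j$--cylinder, $f_j$ is given in charts by $v\mapsto P_jv-t_jb\,d_j$, where $b\in\FF$ is the value of $\det(d_j,\cdot)$ on its lower boundary. Hence $\dev\circ f_j=P_j\circ\dev$.

We choose the initial marked point $p\in Y_0$ such that its coordinates $v=(v_1,v_2)$, together with $1$, are linearly independent over $\FF$. Then a matrix $B$ with entries in $\FF$ satisfies $Bv\in\FF^2$ only if $B=0$.

\medskip
$\bullet$ \textbf{A discrete orbit.}
Put $g_a=f_{2a-1}f_{2a}$. Spell out every reduced word in the letters $g_a^{\pm1}$ as a word in the letters $f_j^{\pm1}$. Let $\mathcal W$ be the set of terminal segments of these words. Consecutive letters of a word in $\mathcal W$ have different indices. Moreover, for $u\in\mathcal W$ and each $j$, at most one of $f_ju$ and $f_j^{-1}u$ lies in $\mathcal W$.

We arrange that the marked points are the points $u(p)$ with $u\in\mathcal W$. Assume that $u(p)$ has just been marked. It lies in a finished cylinder for the index of the first letter of $u$, or for the index $0$ if $u$ is empty. For every other index $j$, it lies in a $d_j$--strip, and it stays in one until the next step $n\equiv j$. If $f_j^\eta u\in\mathcal W$, then at that step we choose $u(p)$ with the sign $\eta$ in Proposition~\ref{prop:step}. This marks $f_j^\eta u(p)$, which lies outside $Y_{n-1}$.

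Each $Y_n$ contains only finitely many marked points. Therefore the orbit $O$ of $p$ under $\langle g_1,\dots,g_r\rangle$ is closed and discrete in $X$. The surface $X'=X\setminus O$ has finite area and infinite genus, and $\Gamma\subseteq\Gamma(X')$.

\medskip
$\bullet$ \textbf{There are no other affine maps.}
Let $\varphi$ be an affine homeomorphism of $X'$ with derivative $A$. By Proposition~\ref{prop:limit}, the removable singularities of $X'$ are exactly the points of $O$. So $\varphi$ extends to an affine homeomorphism of $X$ that preserves $O$. The holonomy vectors of closed curves lie in $\FF^2$, span $\RR^2$, and are permuted by $A$. Hence $A\in\GL(2,\FF)$, and $\dev\circ\varphi=A\circ\dev+b$ for a constant $b\in\RR^2/\FF^2$.

We have $\dev(O)=\Gamma v$. So for every $\gamma\in\Gamma$ there is $\gamma'\in\Gamma$ with
\[
A\gamma v+b\equiv\gamma'v\pmod{\FF^2}.
\]
Let $\gamma_0$ be the element $\gamma'$ that belongs to the identity. Subtracting the two congruences and using the choice of $v$ gives $\gamma'=A\gamma+B$, where $B=\gamma_0-A$. Taking determinants yields
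\[
1=\det A+\det B+\tr(\adj(B)A\gamma)\qquad\text{for all }\gamma\in\Gamma .
\]
The group $\Gamma$ contains two hyperbolic elements without a common eigendirection, so it is Zariski dense in $\SL(2,\RR)$. Thus the linear function $\gamma\mapsto\tr(\adj(B)A\gamma)$ is constant on $\SL(2,\RR)$. Comparing $\gamma$ and $-\gamma$ shows that it vanishes. As $\SL(2,\RR)$ spans the space of all matrices, we get $\adj(B)A=0$. Hence $B=0$ and $A=\gamma_0\in\Gamma$.
\end{proof}

\begin{proof}[Proof of the Corollary to Theorem 2]
The surface $S$ is a thickened rose with $r\geq2$ petals. Place $2r$ directions in the corresponding cyclic order. Consider the tuples $(A_1,\dots,A_r)$ with eigendirections close to these and with large eigenvalues. They form a non-empty open set and satisfy the hypothesis of Theorem~\ref{thm:schottky}. By ping-pong, they generate Schottky groups with quotient $S$.

Now let $x_1,\dots,x_r$ generate a subfield of $\RR$, where we may assume $r\geq2$. For a large integer $N$, the matrix $\left(\begin{smallmatrix}x_a+N&-1\\1&0\end{smallmatrix}\right)$ has a large eigenvalue and eigendirections close to the coordinate axes. Conjugate these $r$ matrices by fixed rational matrices that move the axes to $2r$ distinct directions. For large $N$, Theorem~\ref{thm:schottky} applies. The resulting Schottky group has entries in the given field, and its traces generate that field.
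\end{proof}

\end{document}
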